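\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{corf}{Corollary F}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\cmeas}[1]{d^{#1}}
\newcommand{\mmeas}[1]{\smash{\overline{d}}\vphantom{d}^{#1}}
\newcommand{\covmeas}[1]{d_H^{#1}}
\newcommand{\cdim}{D}
\newcommand{\mdim}{\overline{D}}
\newcommand{\covdim}{D_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[A short proof of the Marstrand-type theorems in $\Z^d$]{A short proof of the Marstrand-type theorems for the counting and mass dimensions}
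\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $A \subseteq \R^d$, let
\[\cmeas\alpha(A) = \limsup_{\|C\| \to \infty} \frac{|\fl A \cap C|}{\|C\|^\alpha},\]
where $C$ ranges over cubes and $\|C\|$ is the side length. Extending a theorem of Lima and Moreira, Glasscock proved that if $\cmeas\alpha(A) > 0$ and $\alpha \neq k$, then $\cmeas{\min(k,\alpha)}(PA) > 0$ for almost every projection $P$ of rank $k$. We give a short, self-contained proof. The construction of regular subsets is replaced by a choice of scales at which the ratio above nearly sets a record. The analysis of oblique projections is replaced by an identity that turns a random tube into a ball of random radius. The same two steps yield Glasscock's projection theorem for the mass dimension and his description of the counting dimension by coverings.
\end{abstract}

\maketitle
\tableofcontents

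\section{Introduction}

Barlow and Taylor \cite{bt1,bt2} built a dimension theory for subsets of $\Z^d$ in which growth at infinity takes the place of fine structure. Lima and Moreira \cite{lm} later defined the counting dimension $\cdim$ of a set of integers and found an analogue for it of the projection theorem of Marstrand \cite{marstrand}. They showed, under regularity and compatibility hypotheses on $A, B \subseteq \Z$, that $\cdim(A + \fl{\lambda B}) \geq \min(1, \cdim(A) + \cdim(B))$ for almost every $\lambda \in \R$. Glasscock \cite{g} extended this to arbitrary subsets of $\R^d$ and to projections of any rank.

Our aim is a short proof of Glasscock's projection theorem, Theorem C below. The other main results of \cite{g} follow from the same lemmas, so we prove them too. For ease of comparison, each statement keeps the letter it has in \cite{g}.

A \emph{cube} is a set $C = \prod_{i=1}^d [a_i, a_i + \ell)$, and $\|C\| = \ell$ is its side length. Cubes of the form $[-\ell,\ell)^d$ are \emph{centered}. Write $\fl A$ for the image of $A \subseteq \R^d$ under the coordinate-wise floor map. For $\alpha \geq 0$, the \emph{counting} and \emph{mass measures} of $A$ are
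\[\cmeas\alpha(A) = \limsup_{\|C\| \to \infty} \frac{|\fl A \cap C|}{\|C\|^\alpha}, \qquad \mmeas\alpha(A) = \limsup_{\ell \to \infty} \frac{|\fl A \cap [-\ell,\ell)^d|}{(2\ell)^\alpha},\]
and its \emph{covering measure} is
\[\covmeas\alpha(A) = \lim_{r \to 0} \limsup_{\|C\| \to \infty} \, \inf \sum_i \left( \frac{\|Q_i\|}{\|C\|} \right)^\alpha,\]
the infimum being over covers of $A \cap C$ by cubes $Q_i$ with $1 \leq \|Q_i\| \leq r\|C\|$. The \emph{counting}, \emph{mass}, and \emph{covering dimensions} $\cdim(A)$, $\mdim(A)$, and $\covdim(A)$ are the infima of the $\alpha \geq 0$ at which the respective measures vanish.

\begin{thma}
Every $A \subseteq \R^d$ satisfies $\covdim(A) = \cdim(A)$.
\end{thma}

A \emph{projection} is a linear map $P \colon \R^d \to \R^d$ with $P^2 = P$. Fix an integer $0 \leq k \leq d$. The phrase ``almost every $V$'' will refer to the $O(d)$-invariant probability measure on the Grassmannian $G(d,d-k)$ of $(d-k)$-dimensional subspaces of $\R^d$. Here is the main theorem.

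\begin{thmc}
Let $A \subseteq \R^d$.
\begin{enumerate}[i.]
\item Suppose that $\cmeas\alpha(A) > 0$ and $\alpha \neq k$. For almost every $V$, each projection $P$ with null space $V$ satisfies $\cmeas{\min(k,\alpha)}(PA) > 0$.
\item For almost every $V$, each projection $P$ with null space $V$ satisfies $\cdim(PA) \geq \min(k, \cdim(A))$, and also $\cmeas k(PA) > 0$ in case $\cdim(A) > k$.
\end{enumerate}
\end{thmc}

Its companion for the mass dimension reads as follows.

\begin{thmd}
Let $A \subseteq \R^d$ have $\cdim(A) = \mdim(A) = s$. For almost every $V$, each projection $P$ with null space $V$ satisfies $\mdim(PA) = \min(k,s)$. It also satisfies $\mmeas{\min(k,s)}(PA) > 0$, provided that $s \neq k$ and that $\cmeas s(A)$ and $\mmeas s(A)$ are positive and finite.
\end{thmd}

In \cite{g}, Theorems C and D are stated for projections with range $\R^k \times \{0\}^{d-k}$, measured through their null spaces, and are then transferred to other families. The statements above contain all of these versions. For instance, $V \mapsto V^\perp$ preserves the invariant measures, so letting $P$ be orthogonal in Theorem D gives \cite[Corollary E]{g}.

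The only earlier proof of Theorem C known to us is the one in \cite{g}, which follows the plan of \cite{lm}. Its longest step is to build a \emph{regular} subset $A' \subseteq A$, one with $0 < \cmeas\alpha(A') < \infty$. This is done by finding disjoint cubes, thinning $A$ in each of them, and spacing the pieces apart. The proof also uses invariance under quasi-isometries, matrix coordinates on the Grassmannian, and a transversality estimate on compact sets of matrices. It ends by counting, over dyadic scales, the pairs of points that a projection sends to the same unit cube.

We keep the idea of counting pairs, and two observations make the rest unnecessary.
\begin{enumerate}[i.]
\item The count depends only on the \emph{proportion} of a finite set that lies in each cube. The right bound on these proportions holds automatically in a cube where $|\fl A \cap C| / \|C\|^\alpha$ is about as large as in any smaller cube. It does not matter how large that ratio is, so nothing has to be thinned or separated.
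\item Any projection with null space $V$ satisfies $|Pz| \geq \dist(z,V)$. For random $V$, this distance is distributed as $|z|/\rho$, where $\rho$ is a random variable that does not depend on $z$. The expected number of pairs is then bounded by a single moment of $\rho$, for all such projections at once.
\end{enumerate}
The whole proof of Theorem C consists of Section \ref{sec:basic}, Lemmas \ref{lem:record} and \ref{lem:rho}, and Section \ref{sec:counting}. It quotes no result from fractal geometry.

The individual tools are not new. Counting pairs and applying the Cauchy--Schwarz inequality is the discrete form of Kaufman's energy method \cite{kaufman}; versions appear in \cite{ps,lm,g,gmr}. Non-concentration conditions like the one in Definition \ref{def:spread} are standard in discretized projection theory \cite{kt,bourgain}. Passing to a cube of maximal density ratio is a familiar device, and it occurs as one step in the constructions of regular subsets in both \cite{lm} and \cite{g}. Our point is that it can replace those constructions entirely. The tail bound in Lemma \ref{lem:rho} is a form of \cite[Lemma 3.11]{mattila}, which we reprove.

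Related projection theorems are known for the Assouad and box dimensions \cite{fo,ffs} and for the macroscopic Hausdorff dimension \cite{ds}. Li and Xi \cite{lx} recently treated macroscopic intermediate dimensions. An endpoint of their theorem expresses the typical mass dimension of an orthogonal projection as a capacity profile.

Section \ref{sec:dims} contains the choice of scales and the proof of Theorem A. Section \ref{sec:marstrand} contains the proofs of Theorems C and D and an application to sumsets.

\section{The counting and mass dimensions}\label{sec:dims}

\subsection{Basic properties}\label{sec:basic}

Directly from the definitions, $\cmeas\alpha(A)$ is infinite for $\alpha < \cdim(A)$ and zero for $\alpha > \cdim(A)$, and likewise for the mass measures. We need two more elementary facts.

First, let $A^\circ \subseteq A$ consist of one point from each cube $z + [0,1)^d$, $z \in \Z^d$, that meets $A$. If $C^+$ is the cube concentric with $C$ of side length $\|C\| + 2$, then
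\[|A^\circ \cap C| \leq |\fl A \cap C^+| \qquad \text{and} \qquad |\fl A \cap C| \leq |A^\circ \cap C^+|.\]
Hence $A^\circ$ may be used in place of $\fl A$ in the definitions of $\cmeas\alpha(A)$ and $\mmeas\alpha(A)$.

Second, let $T \colon \R^d \to \R^d$ be linear, and fix an integer $L > 2\sqrt d \, \|T\| + 2$. For every cube $C$ with $\|C\| \geq 1$,
\begin{equation}\label{eqn:linear}
\fl{TC} \text{ lies in a cube of side length } L\|C\|, \text{ which is centered if } C \text{ is.}
\end{equation}
In particular, $|\fl{TC}| \leq L^d$ when $C$ is a unit cube.

\subsection{Record scales and spread subsets}

The following notion takes over the role of regularity.

\begin{definition}\label{def:spread}
Let $C$ be a cube with $\|C\| \geq 1$. A non-empty finite set $E \subseteq C$ is \emph{$(K,\alpha)$-spread in $C$} if
\[\frac{|E \cap Q|}{|E|} \leq K \left( \frac{\|Q\|}{\|C\|} \right)^\alpha \qquad \text{for all cubes } Q \text{ with } \|Q\| \geq 1.\]
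Taking $Q = C$ shows that $K \geq 1$.
\end{definition}

\begin{lemma}\label{lem:record}
If $\cmeas\alpha(A) > 0$, then there are a constant $K$, cubes $C_n$ with $\|C_n\| \to \infty$, and sets $E_n \subseteq A$ such that $E_n$ is $(K,\alpha)$-spread in $C_n$.
\end{lemma}

\begin{proof}
For $\ell \in \N$, let $N(\ell)$ be the largest number of points of $A^\circ$ in a cube of side length $\ell$. Put $f(\ell) = N(\ell)/\ell^\alpha$, so that $\limsup_{\ell \to \infty} f(\ell) > 0$. There is an $M \geq 1$ such that infinitely many $\ell$ satisfy
\begin{equation}\label{eqn:record}
f(t) \leq M f(\ell) \qquad \text{for } t = 1, \ldots, \ell.
\end{equation}
Indeed, if $f$ is unbounded, take $M = 1$ and the $\ell$ at which $f$ sets a new record. If $f$ is bounded, take $M = 2 \sup f / \limsup f$ and the $\ell$ at which $f(\ell) > \frac12 \limsup f$.

For each such $\ell$, choose a cube $C$ of side length $\ell$ for which $E = A^\circ \cap C$ has $N(\ell)$ points. If $1 \leq \|Q\| \leq \ell$, then \eqref{eqn:record} with $t = \lceil \|Q\| \rceil$ gives
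\[\frac{|E \cap Q|}{|E|} \leq \frac{N(t)}{N(\ell)} \leq M \left( \frac t\ell \right)^\alpha \leq 2^\alpha M \left( \frac{\|Q\|}{\ell} \right)^\alpha.\]
For $\|Q\| > \ell$ the last expression is at least $1$. Thus $E$ is $(2^\alpha M, \alpha)$-spread in $C$.
\end{proof}

\subsection{The counting dimension via coverings}

Theorem A is now an instance of the mass distribution principle. It is not used later.

\begin{proof}[Proof of Theorem A]
We show that $\covmeas\alpha(A)$ and $\cmeas\alpha(A)$ vanish for the same $\alpha$. The set $A \cap C$ is covered by at most $|\fl A \cap C^+|$ unit cubes, and this cover is allowed once $r\|C\| \geq 1$. Hence $\covmeas\alpha(A) \leq \cmeas\alpha(A)$.

Conversely, suppose that $\cmeas\alpha(A) > 0$, and apply Lemma \ref{lem:record}. If cubes $Q_i$ with $\|Q_i\| \geq 1$ cover $A \cap C_n$, then they cover $E_n$, so
\[1 \leq \sum_i \frac{|E_n \cap Q_i|}{|E_n|} \leq K \sum_i \left( \frac{\|Q_i\|}{\|C_n\|} \right)^\alpha.\]
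Therefore $\covmeas\alpha(A) \geq 1/K$.
\end{proof}

\section{Marstrand-type theorems and applications}\label{sec:marstrand}

When $k = 0$, the only projection is $P = 0$, and Theorems C and D are trivial. So let $1 \leq k \leq d$. We regard $V \in G(d,d-k)$ as random and write $\Prob$ and $\E$ for probability and expectation. The notation $X \ll Y$ means $X \leq cY$ with $c$ depending only on $d$, $k$, and $\alpha$. Constants in $O(\cdot)$ may depend on any data that have been fixed.

\subsection{Transversality}

If $P$ is a projection with null space $V$, then $z - Pz \in V$, and therefore
\begin{equation}\label{eqn:dist}
\dist(z,V) \leq |Pz| \qquad \text{for all } z \in \R^d.
\end{equation}
Fix a unit vector $e \in \R^d$, and define $\rho = 1/\dist(e,V) \in [1,\infty]$.

\begin{lemma}\label{lem:rho}
The random variable $\rho$ has the following properties.
\begin{enumerate}[i.]
\item For each $z \in \R^d$, the variables $\dist(z,V)$ and $|z|/\rho$ have the same distribution.
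\item For $t \geq 1$, $\Prob(\rho > t) \ll t^{-k}$. In particular, $\rho$ is almost surely finite.
\item For $0 \leq \alpha \neq k$ and $\ell \geq 1$, $\E \big[ \min(\rho,\ell)^\alpha \big] \ll \ell^{\alpha - \min(k,\alpha)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z = |z| g e$ with $g \in O(d)$. Then $\dist(z,V) = |z| \dist(e, g^{-1}V)$, and $g^{-1}V$ is distributed as $V$. This proves \emph{i.}

By \emph{i.}, every $z$ in the unit ball $B$ satisfies $\Prob(\rho > t) \leq \Prob(\dist(z,V) \leq 1/t)$. Integrating over $B$ gives
\[\vol(B) \, \Prob(\rho > t) \leq \E \big[ \vol \{ z \in B \mid \dist(z,V) \leq 1/t \} \big] \leq 2^d t^{-k},\]
because the set in braces fits in a box with $k$ sides of length $2/t$ and $d-k$ sides of length $2$. This proves \emph{ii.} Finally,
\[\E \big[ \min(\rho,\ell)^\alpha \big] = 1 + \int_1^\ell \alpha t^{\alpha-1} \, \Prob(\rho > t) \, dt \ll 1 + \int_1^\ell t^{\alpha-k-1} \, dt \ll \ell^{\max(0,\alpha-k)},\]
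which is \emph{iii.} The last step is where $\alpha \neq k$ is needed.
\end{proof}

\subsection{A Marstrand-type theorem for the counting dimension}\label{sec:counting}

We first show that spread sets have large projections. The constants $K_n$ are allowed to vary so that the statement also serves for the mass dimension.

\begin{prop}\label{prop:main}
Let $\alpha \neq k$. For each $n \in \N$, let $E_n$ be $(K_n,\alpha)$-spread in a cube of side length $\ell_n$. For almost every $V$, each projection $P$ with null space $V$ satisfies
\[\limsup_{n \to \infty} \frac{K_n \, |\fl{PE_n}|}{\ell_n^{\min(k,\alpha)}} > 0.\]
\end{prop}

\begin{proof}
Let $S_n(V)$ be the proportion of pairs $(x,y) \in E_n^2$ with $\dist(x-y,V) \leq \sqrt d$. By \eqref{eqn:dist}, these include all pairs with $\fl{Px} = \fl{Py}$. The Cauchy--Schwarz inequality, applied to the sizes of the fibers of $x \mapsto \fl{Px}$ on $E_n$, therefore gives
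\begin{equation}\label{eqn:cs}
|\fl{PE_n}| \geq \frac{1}{S_n(V)} \qquad \text{for each projection } P \text{ with null space } V.
\end{equation}

Apply Lemma \ref{lem:rho}.i to each difference $x - y$. It shows that $\E[S_n]$ equals the expected proportion of pairs with $|x-y| \leq \sqrt d \rho$. For a given $x$, all such $y$ lie in one cube of side length $3\sqrt d \rho \geq 1$. Since $E_n$ is spread and $K_n \geq 1$, Lemma \ref{lem:rho}.iii yields
\[\E[S_n] \leq \E \bigg[ \min \bigg( 1, K_n \Big( \frac{3\sqrt d \rho}{\ell_n} \Big)^\alpha \bigg) \bigg] \ll \frac{K_n}{\ell_n^\alpha} \, \E \big[ \min(\rho,\ell_n)^\alpha \big] \ll \frac{K_n}{\ell_n^{\min(k,\alpha)}}.\]
By Fatou's lemma, $\liminf_{n} \ell_n^{\min(k,\alpha)} S_n(V) / K_n$ has finite expectation, so it is finite for almost every $V$. For these $V$, the conclusion follows from \eqref{eqn:cs}.
\end{proof}

\begin{proof}[Proof of Theorem C]
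For \emph{i.}, take $E_n \subseteq A \cap C_n$ from Lemma \ref{lem:record}. By \eqref{eqn:linear}, the subset $\fl{PE_n}$ of $\fl{PA}$ lies in a cube of side length $L\|C_n\|$, where $L$ depends only on $P$. Proposition \ref{prop:main} with $K_n = K$ now shows that, for almost every $V$ and each $P$ with null space $V$,
\[\cmeas{\min(k,\alpha)}(PA) \geq \limsup_{n \to \infty} \frac{|\fl{PE_n}|}{(L\|C_n\|)^{\min(k,\alpha)}} > 0.\]

For \emph{ii.}, there is nothing to prove if $\cdim(A) = 0$. Otherwise, apply \emph{i.} to each rational $\alpha \neq k$ with $0 \leq \alpha < \cdim(A)$, and intersect the resulting sets of full measure.
\end{proof}

\subsection{A Marstrand-type theorem for the mass dimension}

The lower bound in Theorem D will come from Proposition \ref{prop:main}. For the upper bound we view the mass dimension as an exponent of convergence, as in \cite[Section 2.2]{g}, and use Lemma \ref{lem:rho} again.

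\begin{prop}\label{prop:upper}
Let $A \subseteq \R^d$. For almost every $V$, each projection $P$ with null space $V$ satisfies $\mdim(PA) \leq \min(k,\mdim(A))$.
\end{prop}

\begin{proof}
A ball of radius $\ell \geq 1$ in the $k$-dimensional range of $P$ meets $O(\ell^k)$ unit lattice cubes, so $\mdim(PA) \leq k$. It remains to show, for each rational $\beta$ with $\mdim(A) < \beta < k$, that $\mdim(PA) \leq \beta$ for almost every $V$ and each $P$ with null space $V$.

Let $Z = \fl A \setminus \{0\}$. For some $\beta' < \beta$, the shell $2^j \leq |z| < 2^{j+1}$ contains $O(2^{j\beta'})$ points of $Z$, so $\sum_{z \in Z} |z|^{-\beta} < \infty$. Letting $\ell \to \infty$ in Lemma \ref{lem:rho}.iii shows that $\E[\rho^\beta] < \infty$. Hence, by Lemma \ref{lem:rho}.i,
\[\E \bigg[ \sum_{z \in Z} \dist(z,V)^{-\beta} \bigg] = \E[\rho^\beta] \sum_{z \in Z} |z|^{-\beta} < \infty.\]
Fix any $V$ for which the sum on the left is finite. Then, for $t \geq 1$, only $O(t^\beta)$ points of $\fl A$ lie within distance $t$ of $V$.

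If $a \in A$ and $\fl{Pa} \in [-\ell,\ell)^d$, then \eqref{eqn:dist} gives
\[\dist(\fl a, V) \leq |Pa| + \sqrt d \leq \sqrt d \, (\ell + 2).\]
This leaves $O(\ell^\beta)$ possible values of $\fl a$ when $\ell \geq 1$. By \eqref{eqn:linear}, each of them accounts for at most $L^d$ values of $\fl{Pa}$. Thus $\mmeas\beta(PA) < \infty$, and $\mdim(PA) \leq \beta$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose that $\alpha \neq k$ and $\beta$ satisfy
\[\cmeas\alpha(A) < \infty, \qquad \mmeas\beta(A) > 0, \qquad \sigma := \min(k,\alpha) - (\alpha - \beta) \geq 0.\]
The first condition gives a $K$ with $|A^\circ \cap Q| \leq K\|Q\|^\alpha$ whenever $\|Q\| \geq 1$. The second gives a $c > 0$ and centered cubes $C_n$, of side lengths $1 \leq \ell_n \to \infty$, such that $E_n = A^\circ \cap C_n$ has at least $c \ell_n^\beta$ points. So $E_n$ is $(K_n,\alpha)$-spread in $C_n$ with $K_n = (K/c) \ell_n^{\alpha-\beta}$. By \eqref{eqn:linear} and Proposition \ref{prop:main}, for almost every $V$ and each $P$ with null space $V$,
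\[\mmeas\sigma(PA) \geq \limsup_{n \to \infty} \frac{|\fl{PE_n}|}{(L\ell_n)^\sigma} > 0.\]

Taking $\alpha = \beta = s$ proves the second assertion of the theorem. For the first, let $\alpha \downarrow s$ and $\beta \uparrow s$ along sequences with $\alpha \neq k$, assuming $s > 0$. Then $\sigma \to \min(k,s) > 0$, and we obtain $\mdim(PA) \geq \min(k,s)$. This inequality is trivial if $s = 0$, and Proposition \ref{prop:upper} supplies the reverse one.
\end{proof}

\subsection{Applications}

The results on sumsets in \cite{g} come from applying Theorems C and D to product sets. We include the one highlighted there.

\begin{corf}
Let $f_1, \ldots, f_d$ be non-constant real polynomials, and put $s = \sum_i 1/\deg f_i$. For Lebesgue-almost every $\lambda \in \R^d$, the set $\lambda_1 f_1(\Z) + \cdots + \lambda_d f_d(\Z)$ has mass dimension $\min(1,s)$. If $s \neq 1$, its $\min(1,s)$-mass measure is positive for almost every $\lambda$.
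\end{corf}

\begin{proof}
Let $f$ have degree $n \geq 1$ and leading coefficient $c$. If $|f(m) - y| \leq t$, then $m$ is within $(t/|c|)^{1/n}$ of a complex root of $f - y$. So $f$ sends $O(t^{1/n})$ integers into any interval of length $t \geq 1$. In particular, $m \mapsto \fl{f(m)}$ is boundedly many-to-one on $\Z$. For large $\ell$, it follows that $\fl{f(\Z)}$ has at least a constant times $\ell^{1/n}$ points in $[-\ell,\ell)$. Multiplying these bounds, we find that $A = f_1(\Z) \times \cdots \times f_d(\Z)$ satisfies $0 < \mmeas s(A) \leq \cmeas s(A) < \infty$. Thus Theorem D applies to $A$ with $k = 1$.

For $\lambda_1 \neq 0$, the map $Px = (\lambda_1^{-1} \langle \lambda, x \rangle, 0, \ldots, 0)$ is a projection with null space $\lambda^\perp$. If $\lambda$ is uniformly distributed in a ball about the origin, then $\lambda^\perp$ has the invariant distribution on $G(d,d-1)$. So the conclusions of Theorem D hold for $P$ for almost every $\lambda$. The sumset is the dilate of $PA$ by $\lambda_1$, viewed as a subset of $\R$. By \eqref{eqn:linear}, applied to this dilation and its inverse, the two sets have positive mass measure for the same exponents.
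\end{proof}

\begin{thebibliography}{99}

\bibitem{bt1} M. T. Barlow and S. J. Taylor, \emph{Fractional dimension of sets in discrete spaces}, J. Phys. A \textbf{22} (1989), 2621--2626.

\bibitem{bt2} M. T. Barlow and S. J. Taylor, \emph{Defining fractal subsets of $\Z^d$}, Proc. London Math. Soc. (3) \textbf{64} (1992), 125--152.

\bibitem{bourgain} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. \textbf{112} (2010), 193--236.

\bibitem{ds} L. Daw and S. Seuret, \emph{Potential method and projection theorems for macroscopic Hausdorff dimension}, arXiv:2203.06954.

\bibitem{ffs} K. J. Falconer, J. M. Fraser, and P. Shmerkin, \emph{Assouad dimension influences the box and packing dimensions of orthogonal projections}, arXiv:1911.04857.

\bibitem{fo} J. M. Fraser and T. Orponen, \emph{The Assouad dimensions of projections of planar sets}, arXiv:1509.01128.

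\bibitem{g} D. Glasscock, \emph{Marstrand-type theorems for the counting and mass dimensions in $\Z^d$}, Combin. Probab. Comput. \textbf{25} (2016), 700--743. Numbering refers to arXiv:1406.2589.

\bibitem{gmr} D. Glasscock, J. Moreira, and F. K. Richter, \emph{A combinatorial proof of a sumset conjecture of Furstenberg}, arXiv:2107.10605.

\bibitem{kt} N. H. Katz and T. Tao, \emph{Some connections between Falconer's distance set conjecture and sets of Furstenburg type}, New York J. Math. \textbf{7} (2001), 149--187.

\bibitem{kaufman} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

\bibitem{lx} J. Li and L. Xi, \emph{Projection theorems for macroscopic intermediate dimensions}, arXiv:2610.04395.

\bibitem{lm} Y. Lima and C. G. Moreira, \emph{A Marstrand theorem for subsets of integers}, Combin. Probab. Comput. \textbf{23} (2014), 116--134.

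\bibitem{marstrand} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 257--302.

\bibitem{mattila} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{ps} Y. Peres and P. Shmerkin, \emph{Resonance between Cantor sets}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 201--221.

\end{thebibliography}

\end{document}
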